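\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\SU}{SU}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\downarrow}

\begin{document}

\title{Finite amalgams in measured structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a finite amalgamation property for $\omega$-categorical structures which are interpretable in a structure measurable in the sense of Macpherson and Steinhorn. It implies that no non-trivial $\omega$-categorical Hrushovski construction is MS-measurable, or even interpretable in an MS-measurable structure. This answers a question of Evans. We also remove the algebraicity hypothesis from Evans' higher amalgamation theorem.
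\end{abstract}

\maketitle

\section{Introduction}

In \cite{E}, Evans proves a higher amalgamation theorem for structures with a definable measure. He applies it to exhibit $\omega$-categorical Hrushovski constructions which are supersimple of $\SU$-rank 1, but not measurable in the sense of Macpherson and Steinhorn (MS-measurable). We strengthen both results. The hypotheses of the amalgamation theorem can be replaced by a necessary and sufficient condition (Theorem \ref{amalg}); this is a short argument. Our main result, Theorem \ref{main}, is an amalgamation property of a different kind, which fails in every non-trivial $\omega$-categorical Hrushovski construction.

Evans leaves open whether any such construction can be MS-measurable. They are the natural candidates for a negative answer to the question of Elwes and Macpherson \cite{EM}, whether $\omega$-categorical MS-measurable structures are one-based. The method of \cite{E} cannot deal with all of them, since some have independent $n$-amalgamation for every $n$. Marimon \cite{M1} proved non-measurability for a class of graphs including such examples, by analysing equations which a measure would have to satisfy. In \cite{M2} he treated constructions where a strong form of the independence theorem fails. The general case is recorded as open in \cite{M1}. (One-based examples of non-measurability are given in \cite{BJM}.) We prove the following, as Theorem \ref{Hr}.

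\begin{theorem}\label{introHr}
Let $\M$ be an $\omega$-categorical Hrushovski construction, with any finite relational language, any positive real weights and any control function. If $\M$ is interpretable in an MS-measurable structure, then its dimension function is modular and trivial.
\end{theorem}

Here is an informal description of the amalgamation property. Given a relation $E\subseteq S_1\times\dots\times S_n$, we look for finitely many tuples of $E$ which overlap heavily, in that each entry which occurs does so in at least $t$ of them. For large $t$ this is impossible if $E$ is \emph{sparse}, meaning that there is a constant $K$ with
\[ |E\cap (X_1\times\dots\times X_n)|\le K(|X_1|+\dots+|X_n|)\]
for all finite $X_i\subseteq S_i$. Theorem \ref{main} produces such finite amalgams whenever algebraicity does not forbid them. So we obtain the following (Corollary \ref{sparse}).

\begin{corollary}\label{introsparse}
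Suppose $\M$ is $\omega$-categorical and interpretable in an MS-measurable structure. A $C$-definable relation $E$ in $\M^{eq}$, with $C$ finite, is sparse if and only if each $\bar b\in E$ has an entry $b_i$ with $\bar b\in\acl(Cb_i)$.
\end{corollary}

The idea is visible in the standard construction with a ternary relation $R$. Fix independent points $c_1,\dots,c_k$, and join $x$ to $y$ if $R(c_j,x,y)$ holds for some $j$. The measure of the set of edges grows linearly with $k$, while that of the set of vertices is fixed. By $\omega$-categoricity the components of the graph are finite, so for large $k$ some generic component has large average degree. But the predimension forces generic components to be trees. In general we run this count inside an induction on $\SU$-rank. An extra step is needed because the dimension in the measurable structure need not agree with the rank.

Comparing the measures of edges and vertices in this way is familiar from the theory of cost \cite{G}. Sparsity is used by Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} to show that Hrushovski's graphs have non-amenable automorphism groups. Its relation to one-basedness in stable theories is studied in \cite{E05,CS}. Corollary \ref{onebased} shows that, for the structures considered here, one-basedness is equivalent to a linear Zarankiewicz bound. We do not settle the question of Elwes and Macpherson in general, nor whether the Hrushovski constructions can be pseudofinite.

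Section \ref{sec2} sharpens the theorem of \cite{E}. Section \ref{sec3} concerns MS-measurable structures and contains the proof of Theorem \ref{main}, which does not use hypergraph removal. Section \ref{sec4} gives the application to predimensions. Languages are countable throughout, and interpretations may use parameters.

\section{Higher amalgamation for measured structures}\label{sec2}

\subsection{The setting}

We follow \cite[Section 2]{E}. Let $\M$ be $\aleph_1$-saturated and $V=\{1,\dots,n\}$. Each coordinate may be restricted to a definable set. For $I\subseteq V$, let $\B^0_I$ be the algebra of parameter-definable subsets of $M^I$, let $\B_I$ be the $\sigma$-algebra it generates, and let $\pi_I:M^V\to M^I$ be the projection. Let $\nu$ be a probability measure on $\B_V$, with push-forwards $\nu^I$. We assume that for all $I\subseteq V$:
\begin{itemize}
\item (Definability) if $B\in\B_V$, then the $\nu^{V\setminus I}$-measure of the fibre of $B$ over $\bar x_I$ is a $\B_I$-measurable function of $\bar x_I$;
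\item (Fubini) $\int g\,d\nu=\iint g\,d\nu^I d\nu^{V\setminus I}$ for all bounded measurable $g$.
\end{itemize}
Fix $k<n$ and let $\J$ be the set of $k$-subsets of $V$. Towsner's removal lemma is as follows.

\begin{theorem}[{\cite[Theorem 5.3 and Lemma 5.4]{T}; see \cite[Theorem 2.3]{E}}]\label{HRL}
Let $A_I\in\B_I$ for $I\in\J$. Suppose there is $\eta>0$ such that $\bigcap_{I\in\J}\pi_I^{-1}(B_I)\neq\emptyset$ for all choices of $B_I\in\B_I^0$ with $\nu^I(A_I\setminus B_I)<\eta$. Then $\nu(\bigcap_{I\in\J}\pi_I^{-1}(A_I))>0$.
\end{theorem}

\subsection{A criterion for amalgamation}

Call $E\subseteq M^V$ \emph{negligible} if $E\subseteq\bigcup_{I\in\J}\pi_I^{-1}(N_I)$ for some $\nu^I$-null sets $N_I\in\B_I$. Write
\[\widehat E=\{\bar b\in M^V:\pi_I(\bar b)\in\pi_I(E)\text{ for all }I\in\J\}.\]

\begin{theorem}\label{amalg}
Suppose $\pi_I(E)\in\B_I$ for all $I\in\J$. Then $\nu(\widehat E)>0$ if and only if $\widehat E$ is not negligible. In particular, $\nu(\widehat E)>0$ whenever $E$ is not negligible.
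\end{theorem}

\begin{proof}
Negligible sets in $\B_V$ are null. Conversely, suppose $\nu(\widehat E)=0$ and put $A_I=\pi_I(E)$. By Theorem \ref{HRL}, for each $j$ there are $B_I^j\in\B_I^0$ with $\nu^I(A_I\setminus B_I^j)<2^{-j}$ and $\bigcap_I\pi_I^{-1}(B_I^j)=\emptyset$. The set $N_I=\limsup_j(A_I\setminus B_I^j)$ is null by the Borel--Cantelli lemma. If $\bar b\in\widehat E$, then for each $j$ there is $I$ with $\pi_I(\bar b)\in A_I\setminus B_I^j$. Some $I$ occurs for infinitely many $j$, and then $\pi_I(\bar b)\in N_I$. The last statement holds because $E\subseteq\widehat E$.
\end{proof}

\begin{corollary}\label{nob}
Let $E$ be as in Theorem \ref{amalg} and $J\in\J$. Suppose $\nu^J(\pi_J(E))>0$, and that $\pi_J(E\cap\pi_I^{-1}(N))$ is contained in a null set whenever $I\in\J$ and $N\in\B_I$ is null. Then $\nu(\widehat E)>0$.
\end{corollary}

\begin{proof}
If $E$ were negligible, finitely many null sets would cover $\pi_J(E)$.
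\end{proof}

\begin{remarks}
(1) Theorem 2.4 of \cite{E} has this conclusion for $k=n-1$. It assumes $\nu^J(\pi_J(E))>0$, a finite bound on the fibres of each $\pi_I$ on $E$, and a constant $K$ with $\nu^J(\pi_J(E\cap F))\le K\nu^I(\pi_I(E\cap F))$ for all definable $F$. The last of these implies our second hypothesis: cover $N$ by countably many definable sets $D_j$ of small total measure, and take $F=\pi_I^{-1}(D_j)$. So the bound on the fibres is unnecessary.

(2) Formulating removal in terms of null sets is an established idea; compare \cite{Tao,ES}. Hrushovski \cite[Appendix B]{H} proves a related almost-everywhere amalgamation theorem.
\end{remarks}

\section{Amalgamation in MS-measurable structures}\label{sec3}

\subsection{Dimension and measure}

\begin{definition}[{\cite[Definition 5.1]{MS}}]\label{MSdef}
A structure $\N$ is \emph{MS-measurable} if its non-empty definable sets $X$ can be given values $(\dim X,\mu(X))\in\mathbb N\times\mathbb R^{>0}$ so that the following hold.
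\begin{enumerate}
\item[(i)] A finite set $X$ has value $(0,|X|)$.
\item[(ii)] The instances of any formula take finitely many values, each on a $\emptyset$-definable set of parameters.
\item[(iii)] Let $g:X\to Y$ be a definable surjection. Partition $Y$ into sets $Y_j$ over which the fibres have constant value $(d_j,m_j)$. Then $\dim X=\max_j(d_j+\dim Y_j)$, and $\mu(X)$ is the sum of $m_j\mu(Y_j)$ over those $j$ attaining the maximum.
\end{enumerate}
\end{definition}

This is a property of the theory, and the values extend to $\N^{eq}$ \cite[Proposition 5.10]{MS}. Put $\dim\emptyset=-\infty$. For $\dim X\le s$, let $\mu_s(X)$ be $\mu(X)$ if $\dim X=s$, and $0$ otherwise. By (iii), $\mu_s$ is finitely additive; in particular, infinite sets have positive dimension. Also, if $g:X\to Y$ is a definable surjection with fibres of size at most $t$, and $\dim Y\le s$, then
\begin{equation}\label{finite}
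\dim X=\dim Y\quad\text{and}\quad\mu_s(X)\le t\,\mu_s(Y).
\end{equation}
Let $\dim(\bar b/C)$ be the least dimension of a $C$-definable set containing $\bar b$.

We first record what Theorem \ref{amalg} gives here. Corollary 3.2 of \cite{E} is the case where $k=n-1$ and the projections have finite fibres on $E$; there one takes $\bar b$ generic in $E$.

\begin{corollary}
Let $\N$ be MS-measurable and $C$ finite. Let $S_1,\dots,S_n$ be infinite $C$-definable sets, and let $E\subseteq S=\prod_iS_i$ be $C$-definable. Suppose some $\bar b\in E$ has $\dim(\pi_I(\bar b)/C)=\sum_{i\in I}\dim S_i$ for all $I\in\J$. Then $\dim\widehat E=\dim S$.
\end{corollary}

\begin{proof}
We may take $\N$ to be $\aleph_1$-saturated. The normalised measure $\nu$ on $S$ satisfies Definability and Fubini \cite[Section 3.2]{E}. Put $s_I=\sum_{i\in I}\dim S_i$ and $m=\dim(\bar b/C)$. Choose a $C$-definable $D\subseteq E$ of dimension $m$ containing $\bar b$.

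The points over which $\pi_I|_D$ has a fibre of dimension greater than $m-s_I$ form a $C$-definable set of dimension less than $s_I$. This set omits $\pi_I(\bar b)$. Removing these fibres, we may assume that all fibres of each $\pi_I|_D$ have dimension at most $m-s_I$.

Let $\lambda$ be the normalised measure on $D$. By (ii) and (iii), there is $K$ with $\lambda(D\cap\pi_I^{-1}(Y))\le K\nu^I(Y)$ for all definable $Y$. By the monotone class theorem this holds for all $Y\in\B_I$. So $D$ is not negligible, and Theorem \ref{amalg} applies.
\end{proof}

\subsection{A finite amalgamation property}

For the rest of this section, $\M$ is $\omega$-categorical and is interpreted in an MS-measurable structure $\N$. We may assume that both are highly saturated. Definability, types, algebraic closure, $\SU$-rank and non-forking independence $\ind$ refer to $\M^{eq}$. The functions $\dim$ and $\mu$ are computed in $\N^{eq}$; they need not be invariant under automorphisms of $\M$.

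If $C$ is finite, each sort has only finitely many $C$-definable subsets. Thus the set $\loc(e/C)$ of realisations of $\tp(e/C)$ is $C$-definable, and $\acl(C)$ meets each sort in a finite set.

Given maps $\pi_1,\dots,\pi_n$ on a set $E$, call a finite non-empty $F\subseteq E$ \emph{$t$-full} for these maps if every non-empty fibre of every $\pi_i|_F$ has at least $t$ elements.

\begin{theorem}\label{main}
Let $C$ be finite, $E=\loc(e/C)$, and let $\pi_1,\dots,\pi_n$ be $C$-definable maps on $E$. Suppose $e\notin\acl(C\pi_i(e))$ for all $i$. Then, for every $t$, the set $E$ has a $t$-full subset.
\end{theorem}

The proof needs two lemmas. The first is the argument by which MS-measurable structures are shown to be supersimple (see \cite{EM}).

\begin{lemma}
The structure $\M$ is supersimple, and all types of imaginaries have finite $\SU$-rank.
\end{lemma}

\begin{proof}
Let $X$ be definable with $\dim X=s$. Suppose $(X_j)_{j<\omega}$ is a uniformly definable family of subsets of $X$, any $l$ of which have empty intersection. Then $\sum_j\mu_s(X_j)\le(l-1)\mu(X)$. By (ii), the non-zero terms are bounded away from $0$, so some $X_j$ has dimension less than $s$. By induction, the $D$-rank of $X$ in $\M$ is at most $\dim X$. This gives supersimplicity and bounds the $\SU$-rank.
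\end{proof}

Hence $\SU$-rank is additive. By elimination of hyperimaginaries \cite{BPW}, the canonical base of $\tp(a/\acl(B))$ is interalgebraic with a single imaginary, which we denote by $\Cb(a/B)$. It lies in $\acl(B)$, and for $B_0\subseteq\acl(B)$ we have $a\ind_{B_0}B$ if and only if $\Cb(a/B)\in\acl(B_0)$. Up to interalgebraicity, it is unchanged on passing to a non-forking extension. The next lemma is standard (compare \cite{HKP}).

\begin{lemma}\label{rank1}
If $C$ is finite and $e\notin\acl(C)$, there are a finite $C'\supseteq C$ and $z\in\acl(C'e)$ with $e\ind_CC'$ and $\SU(z/C')=1$.
\end{lemma}

\begin{proof}
Let $r=\SU(e/C)$. Choose a finite $B\supseteq C$ with $\SU(e/B)=r-1$, and let $z=\Cb(e/B)$. Then $\SU(e/z)=\SU(e/Cz)=r-1$, so $z\notin\acl(C)$. Choose a finite $C'\supseteq C$ with $\SU(z/C')=1$ and $C'\ind_{Cz}e$. Then $e\ind_zC'$, so $\Cb(e/C'z)$ is interalgebraic with $z$. As $z\notin\acl(C')$, the element $e$ forks with $z$ over $C'$, and therefore $z\in\acl(C'e)$. Finally, $\SU(e/C')=\SU(e/C'z)+1=r$.
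\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $r=\SU(e/C)$, for all $C$, $n$ and $t$ simultaneously. If $n=0$, take $F=\{e\}$. So assume $n\ge1$, which forces $r\ge1$.

\smallskip\noindent\emph{Step 1: a coordinate of rank one.}
We may replace $C$ by any finite $C'\supseteq C$ with $e\ind_CC'$. This shrinks $E$ and preserves both $r$ and the hypothesis. We may also replace $e$ by $(e,z)$ for any $z\in\acl(Ce)$. Indeed, if the projection $\loc(ez/C)\to E$ has fibres of size $l$, then it takes $lt$-full sets to $t$-full sets. So by Lemma \ref{rank1} we may assume that there is a $C$-definable map $\zeta$ on $E$ such that $z=\zeta(e)$ has $\SU(z/C)=1$. Put
\[I=\{i: e\in\acl(Cz\pi_i(e))\}.\]
If $I=\emptyset$, the induction hypothesis applies to $\loc(e/Cz)$ and we are done. So assume $I\ne\emptyset$. For $i\in I$, we have $\SU(\pi_i(e)/C)<r$ and $\SU(\pi_i(e)z/C)=r$. Hence
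\begin{equation}\label{indep}
\SU(\pi_i(e)/C)=r-1\quad\text{and}\quad\pi_i(e)\ind_Cz.
\end{equation}

\smallskip\noindent\emph{Step 2: making the dimensions equal.}
Consider pairs $(C',e')$ with $C'\supseteq C$ finite, $e'\in E$ and $e'\ind_CC'$. Choose one which minimises
\[\sum_{i\in I}\dim\loc(\pi_i(e')/C'),\]
and replace $(C,e)$ by it. The conclusions of Step 1 and the set $I$ are unaffected. By transitivity of independence, $(C,e)$ itself now minimises the sum. Put $Z=\zeta(E)$ and $A_i=\pi_i(E)$. For $c\in Z$, the set $E_c=\zeta^{-1}(c)$ is the locus of a complete type over $Cc$.

We claim that $\dim E_c=\dim A_i$ for all $c\in Z$ and $i\in I$. The map $\pi_i$ has finite fibres of bounded size on $E_c$, so $\dim E_c=\dim\pi_i(E_c)\le\dim A_i$. For the reverse inequality, take $x\in E_c$ and let $a=\pi_i(x)$. Then $\pi_i(E_c)=\loc(a/Cc)$, and $a\ind_Cc$ by \eqref{indep}. Choose $e'$ realising $\tp(x/Ca)$ with $e'\ind_{Ca}c$. Then $e'\ind_Cc$, so $(Cc,e')$ is one of the pairs under consideration. In its sum, the $j$-th term is at most $\dim A_j$ for each $j$, and the $i$-th term is $\dim\pi_i(E_c)$. Minimality gives $\dim\pi_i(E_c)=\dim A_i$, proving the claim.

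Call the common dimension $s$. By Definition \ref{MSdef}(ii), there is $\varepsilon>0$ with $\mu(E_c)\ge\varepsilon$ for all $c\in Z$. Fix $k$ such that
\begin{equation}\label{k}
k\varepsilon>t\sum_{i\in I}\mu(A_i).
\end{equation}

\smallskip\noindent\emph{Step 3: choosing $k$ fibres.}
Fix $h\in I$ and let
\[W=\{(a,\bar c)\in A_h\times Z^k: c_j\in\acl(Cac_1\dots c_{j-1})\text{ for some }j\le k\}.\]
This is $C$-definable, by $\omega$-categoricity. Its fibre over each $a$ has dimension at most $(k-1)\dim Z$, by \eqref{finite}. As $\dim Z>0$, we get $\dim W<s+k\dim Z$. So there is $\bar c\in Z^k$ whose fibre $W(\bar c)\subseteq A_h$ has dimension less than $s$. The set $A_h\setminus W(\bar c)$ is then non-empty, so the $c_j$ are distinct. Every $a$ in this set has $\SU(\bar c/Ca)=k$, and hence $a\ind_C\bar c$.

Let $D=C\cup\{c_1,\dots,c_k\}$ and
\[X_0=\{x\in E_{c_1}\cup\dots\cup E_{c_k}:\pi_h(x)\notin W(\bar c)\}.\]
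By \eqref{finite}, the part removed from each $E_{c_j}$ has dimension less than $s$. Thus $\mu_s(X_0)\ge k\varepsilon$. Each $x\in X_0$ is interalgebraic with $\pi_h(x)$ over $D$, so $\SU(x/D)=r-1$. It follows that
\begin{equation}\label{generic}
x\ind_{C\zeta(x)}D\qquad\text{for all }x\in X_0.
\end{equation}

\smallskip\noindent\emph{Step 4: the maps indexed by $I$.}
We repeatedly delete small fibres. Given $X_m$, put
\[U_{m,i}=\{a\in A_i:1\le|X_m\cap\pi_i^{-1}(a)|<t\},\qquad X_{m+1}=X_m\setminus\bigcup_{i\in I}\pi_i^{-1}(U_{m,i}).\]
All these sets are $D$-definable. By $\omega$-categoricity, the decreasing sequence $(X_m)$ is eventually constant, with value $X$ say. For fixed $i$ the sets $U_{m,i}$ are pairwise disjoint, because $X_{m+1}$ has no point over $U_{m,i}$. So \eqref{finite} and \eqref{k} give
\[\mu_s(X_0\setminus X)\le t\sum_{i\in I}\sum_m\mu_s(U_{m,i})\le t\sum_{i\in I}\mu(A_i)<k\varepsilon.\]
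Therefore $X\neq\emptyset$. For $i\in I$, every non-empty fibre of $\pi_i|_X$ has at least $t$ elements.

Take $x\in X$ and let $Y=X\cap\acl(Dx)$, a finite set. If $y\in Y$, $y'\in X$ and $\pi_i(y')=\pi_i(y)$ with $i\in I$, then $y'\in\acl(D\pi_i(y))$, so $y'\in Y$. Thus $Y$ is $t$-full for $(\pi_i)_{i\in I}$. All elements of $Y$ have rank $r-1$ over $D$, so they are interalgebraic over $D$.

\smallskip\noindent\emph{Step 5: the remaining maps.}
Enumerate $Y$ as $\bar y=(y_1,\dots,y_p)$ and put $E^*=\loc(\bar y/D)$. Then $\SU(\bar y/D)=r-1$. The coordinate projections of $E^*$ have finite fibres, of size at most $l$ say.

Let $i\notin I$ and $q\le p$. By the definition of $I$ we have $y_q\notin\acl(C\zeta(y_q)\pi_i(y_q))$, and so $y_q\notin\acl(D\pi_i(y_q))$ by \eqref{generic}. The induction hypothesis therefore applies to $E^*$ with the maps
\[\bar u\mapsto\pi_i(u_q)\qquad(i\notin I,\ q\le p).\]
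Let $G\subseteq E^*$ be $lt$-full for these maps, and let $F\subseteq E$ be the set of all entries of tuples in $G$.

The set $F$ is a union of conjugates of $Y$ over $D$, so it is $t$-full for $(\pi_i)_{i\in I}$. Now let $i\notin I$, $\bar u\in G$ and $q\le p$. At least $lt$ tuples $\bar v\in G$ satisfy $\pi_i(v_q)=\pi_i(u_q)$, and they have at least $t$ different $q$-th entries. So $F$ is $t$-full for all the maps.
\end{proof}

\subsection{Sparse relations and one-basedness}

\begin{corollary}\label{sparse}
Let $C$ be finite. A $C$-definable relation $E\subseteq S_1\times\dots\times S_n$ is sparse if and only if each $\bar b\in E$ has an entry $b_i$ with $\bar b\in\acl(Cb_i)$.
\end{corollary}

\begin{proof}
If each tuple has such an entry, then by $\omega$-categoricity any element serves as this entry for boundedly many tuples. So $E$ is sparse. If some $\bar b\in E$ has no such entry, apply Theorem \ref{main} to $\loc(\bar b/C)$ and the coordinate projections. A $t$-full set $F$ has $\sum_i|\pi_i(F)|\le n|F|/t$. As $t$ is arbitrary, $E$ is not sparse.
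\end{proof}

Recall that $\M$ is \emph{one-based} if $\Cb(a/B)\in\acl(a)$ for all $a$ and $B$. Equivalently, any two tuples are independent over the intersection of their algebraic closures.

\begin{corollary}\label{onebased}
The structure $\M$ is one-based if and only if every definable bipartite graph which omits some complete bipartite graph $K_{t,t}$ is sparse.
\end{corollary}

\begin{proof}
Suppose $\M$ is one-based, and $E$ is $C$-definable and not sparse. Then some $(a,b)\in E$ has $a\notin\acl(Cb)$ and $b\notin\acl(Ca)$. These elements are independent and non-algebraic over $B=\acl(Ca)\cap\acl(Cb)$. So any $t$ terms of a Morley sequence in $\tp(b/B)$ have infinitely many common neighbours, and $E$ contains every $K_{t,t}$.

Conversely, suppose $\M$ is not one-based. Choose $a$ and a finite $B$ with $\Cb(a/B)\notin\acl(a)$ and with $m=\SU(a/B)$ minimal. Clearly $m\ge1$. Suppose $m>1$. Take a finite $B'\supseteq B$ with $\SU(a/B')=m-1$, and put $c=\Cb(a/B')$. By minimality, $c\in\acl(a)$. Also $a\ind_cB$ and $\SU(a/Bc)=m-1$, so $\SU(c/B)=1$. By minimality again, $c_0=\Cb(c/B)$ lies in $\acl(c)$. Transitivity now gives $a\ind_{c_0}B$, so $\Cb(a/B)\in\acl(c_0)\subseteq\acl(a)$. This is a contradiction, so $m=1$.

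Put $b=\Cb(a/B)$ and $E=\loc(ab/\emptyset)$. Neither of $a,b$ is algebraic over the other, so $E$ is not sparse, by Corollary \ref{sparse}. Suppose $E$ contains every $K_{t,t}$. By compactness there are distinct $b_j$, for $j<\omega$, with a common neighbour $a'\notin\acl(b_0b_1\dots)$. As $\SU(a'/b_0)=\SU(a'/b_j)=1$, both $b_0$ and $b_j$ are interalgebraic with $\Cb(a'/b_0b_j)$. So all the $b_j$ lie in $\acl(b_0)$, contradicting $\omega$-categoricity.
\end{proof}

\section{Non-measurability of the Hrushovski constructions}\label{sec4}

\subsection{Predimensions}

Let $L$ be a finite relational language, with a real weight $\alpha_R>0$ for each $R\in L$. A finite $L$-structure $X$ has predimension
\[\delta(X)=|X|-\sum_{R\in L}\alpha_R\,|R[X]|.\]
Rescaling allows for a weight on points, or for counting the instances of a symmetric relation as unordered sets. We have $\delta(X\cup Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y)$ for finite subsets $X,Y$ of any $L$-structure.

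Write $A\le B$ if $\delta(A)<\delta(Y)$ whenever $A\subsetneq Y\subseteq B$. Let $f$ be an increasing, unbounded control function. The class $\K_f$ consists of the finite structures $A$ with $\emptyset\le A$ and $\delta(X)\ge f(|X|)$ for all $X\subseteq A$. When $(\K_f,\le)$ is a free amalgamation class, it has a generic structure $M_f$, in which every member of $\K_f$ is $\le$-embedded. In $M_f$, the algebraic closure of a finite set is its least $\le$-closed superset. See \cite[Section 6.2.1]{W}, \cite{E02} or \cite[Section 4.1]{E}.

From now on, $\acl$ denotes algebraic closure in the home sort. We use only the following properties of $\M=M_f$:
\begin{enumerate}
\item[(H1)] $\M$ is $\omega$-categorical;
\item[(H2)] $\delta(X)\ge0$ for all finite $X\subseteq M$;
\item[(H3)] $\delta(\acl(X))\le\delta(Y)$ for all finite $X\subseteq Y\subseteq M$.
\end{enumerate}
The associated dimension is $d(X)=\delta(\acl(X))$. Finite sets $X,Z$ are \emph{$d$-independent} over $Y$ if $d(XYZ)+d(Y)=d(XY)+d(YZ)$. We call $d$ \emph{modular} if any two finite algebraically closed sets are $d$-independent over their intersection. We call $d$ \emph{trivial} if, whenever $X$ is $d$-independent from each of $Z_1$ and $Z_2$ over $Y$, it is $d$-independent from $Z_1Z_2$ over $Y$.

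\subsection{The dimension is modular and trivial}

Let $\mathcal A$ be the set of finite algebraically closed subsets of $M$. For $A\in\mathcal A$ put
\[w(A)=|\{x\in M:\acl(x)=A\}|-\sum_{R\in L}\alpha_R\,|\{\bar x\in R[M]:\acl(\bar x)=A\}|.\]
This is similar to Mason's $\alpha$-function of a matroid \cite{Mas}. Grouping points and instances of relations by their closures gives
\begin{equation}\label{mob}
\delta(A)=\sum_{B\in\mathcal A,\ B\subseteq A}w(B)\qquad(A\in\mathcal A).
\end{equation}

\begin{proposition}\label{wpos}
Suppose $\M$ satisfies {\rm(H1)} and {\rm(H2)} and is interpretable in an MS-measurable structure. Then $w(A)\ge0$ for all $A\in\mathcal A$.
\end{proposition}

\begin{proof}
Suppose $w(A)=-\eta<0$. By \eqref{mob} and (H2), $A\ne\acl(\emptyset)$. Let $B_1,\dots,B_n$ be the algebraically closed proper subsets of $A$. Let $e$ enumerate $A$, and let $\pi_i$ be the coordinate projection which takes $e$ to its subtuple enumerating $B_i$. Then $e$ is not algebraic over any $\pi_i(e)$. By Theorem \ref{main}, for each $t$ there is a $t$-full set $F\subseteq\loc(e/\emptyset)$.

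Let $X$ be the set of entries of tuples in $F$. Let $\mathcal D$ consist of those members of $\mathcal A$ which are contained in a set enumerated by a tuple in $F$. A point lies in $X$ exactly when its closure lies in $\mathcal D$. An instance of a relation whose closure lies in $\mathcal D$ is contained in $X$. Hence $\delta(X)\le\sum_{B\in\mathcal D}w(B)$.

At least $|F|/|A|!$ members of $\mathcal D$ are enumerated by tuples in $F$, and each has weight $-\eta$. Every other member is enumerated by some $\pi_i(x)$ with $x\in F$. There are at most $n|F|/t$ of these, each of weight at most $|A|$. So
\[\delta(X)\le|F|\left(\frac{n|A|}{t}-\frac{\eta}{|A|!}\right).\]
For large $t$ this contradicts (H2).
\end{proof}

\begin{theorem}\label{Hr}
Suppose $\M$ satisfies {\rm(H1)--(H3)} and is interpretable in an MS-measurable structure. Then $d$ is modular and trivial.
\end{theorem}

\begin{proof}
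For finite $X$, let $T(X)$ be the set of $B\in\mathcal A$ with $B\subseteq\acl(X)$ and $w(B)>0$. By \eqref{mob} and Proposition \ref{wpos}, $d(X)$ is the total weight of $T(X)$.

Let $A,B\in\mathcal A$. Then $T(A)\cap T(B)=T(A\cap B)$ and $T(A)\cup T(B)\subseteq T(A\cup B)$. So
\[d(A\cup B)\ge d(A)+d(B)-d(A\cap B).\]
On the other hand, (H3) gives
\[d(A\cup B)\le\delta(A\cup B)\le\delta(A)+\delta(B)-\delta(A\cap B).\]
The two bounds are the same, so $d$ is modular, and $T(A\cup B)=T(A)\cup T(B)$.

It follows that $T(XY)=T(X)\cup T(Y)$ for all finite $X,Y$. Therefore $d(XY)+d(YZ)-d(XYZ)-d(Y)$ is the total weight of $(T(X)\cap T(Z))\setminus T(Y)$. So $X$ and $Z$ are $d$-independent over $Y$ exactly when $T(X)\cap T(Z)\subseteq T(Y)$. This condition is preserved under unions of the sets $Z$, so $d$ is trivial.
\end{proof}

For particular constructions there is a simple test, which involves no condition on the growth of $f$.

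\begin{corollary}\label{test}
Suppose $\K_f$ contains a structure $A$ on $r\ge2$ points whose relations all involve every point, and which has $1<\delta(A)<r$. Then $M_f$ is not interpretable in any MS-measurable structure.
\end{corollary}

\begin{proof}
We may assume $A\le M_f$. Every proper subset $Y$ of $A$ has $\delta(Y)=|Y|$, and $\delta(A)>1$. So each singleton in $A$ is $\le$-closed, and hence algebraically closed. Thus no point has closure $A$, while at least one instance of a relation does. This gives $w(A)<0$, and Proposition \ref{wpos} applies.
\end{proof}

\begin{remarks}
(1) A single instance of a ternary relation of weight $1$ has $r=3$ and $\delta=2$. So Corollary \ref{test} covers the structure in \cite[Theorem 4.7]{E}, and the same construction with any more slowly growing admissible $f$. A single edge, for the predimension $|X|-\frac12|\mathrm{edges}(X)|$, has $r=2$ and $\delta=\frac32$. This covers the graphs of \cite{M1,M2}.

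(2) In the supersimple examples where $d$-independence is non-forking independence (see \cite{E02,W}), modularity of $d$ implies one-basedness. So the question of Elwes and Macpherson has a positive answer for all of these. By Corollary \ref{onebased}, any counterexample to it must interpret a $K_{t,t}$-free graph which is not sparse.

(3) A non-trivial $M_f$ cannot be interpreted in a pseudofinite field, or in an ultraproduct of a one-dimensional asymptotic class, since these are MS-measurable \cite{MS}. Our proof does not extend to arbitrary ultraproducts of finite structures, because Step 2 uses the finitely many values of dimension and measure to obtain $\varepsilon$.
\end{remarks}

\end{document}
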